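\documentclass{article}
\usepackage{amsmath,amssymb}
\def\U{{\cal U}}
\def\R{{\mathbb R}}

\begin{document}

\centerline{\bf Flux and central projection in dynamics}
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip\bigskip

{\sl Abstract.} In Albouy's projective dynamics, a single field of forces is
observed on many {\sl screens}, which are hypersurfaces transverse to the rays
of a vector space $V$. Albouy proved that the property of being divergence-free
is independent of the screen exactly when $\dim V=4$, and that the fields of
forces are then the $2$-forms. We deduce this theorem from the multilinearity of
a determinant: moving the screen from $q$ to $\rho q$ multiplies the flux of the
force by $\rho^{\dim V-4}$. The proof uses no weighted tensor bundle, no Lie
derivative and no connection. We add short proofs that the motion is independent
of the screen and that a Keplerian ray sweeps a quadratic cone.

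\bigskip
\centerline{\bf 1. Introduction}
\medskip

Consider a particle in an affine space of dimension $n$, whose acceleration
depends on its position alone:
$$\ddot q=F(q).\eqno(1.1)$$
Place this space in a vector space $V$ of dimension $n+1$, as a hyperplane
missing the origin, and project the motion from the origin onto a second
hyperplane. It is known from Halphen [Hal] and Appell [App] that, with a suitable
new time, the projected motion obeys another equation of the form $(1.1)$.

Albouy [Alb] built on this remark a dynamics of rays, which can be observed on
curved screens as well as on flat ones. He found that it singles out one
dimension. {\sl If $n=3$, a force which is divergence-free on one screen is
divergence-free on all of them. If $n\neq3$, only the zero force is
divergence-free on all of them.} This is Proposition 5.2 of [Alb], and Theorem
3.2 below. Our purpose is to reduce its proof to a count of exponents.

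\medskip
1.1. {\sl The count.} Draw a small piece of hypersurface inside a screen. The
flux of the force across it is a determinant, whose columns are the position, the
force, and the $n-1$ edges of the piece. Now push the screen along the rays by a
factor $\rho$, which may vary from ray to ray. The position is multiplied by
$\rho$. Up to radial vectors, the force is multiplied by $\rho^{-3}$ and each edge
by $\rho$. A determinant which has the position as a column ignores radial
vectors in the other columns. So the flux is multiplied by
$$\rho\cdot\rho^{-3}\cdot\rho^{n-1}=\rho^{n-3}.$$
This factor is $1$ if $n=3$. Otherwise it is an arbitrary positive function.

We recall the definitions in \S 2 and give the complete proof in \S 3. Section 4
treats the two other assertions in the abstract of [Alb], on the law of motion
and on the Kepler problem; it is not needed for the theorem. Earlier proofs are
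compared with ours in \S 5. No result of [Alb] is assumed.

\bigskip
\centerline{\bf 2. Forces and screens}
\medskip

Let $V$ be a real vector space of dimension $n+1\geq2$. We fix a unit of volume,
so that an exterior product of $n+1$ vectors is a number, their determinant. A
{\sl ray} is an open half-line issuing from the origin. Let $\U$ be a non-empty
open set in the $n$-dimensional manifold of rays, and let $\hat\U\subset V$ be the
union of these rays. All maps are smooth.

\medskip
2.1. {\sl Definition.} A {\sl field of projective forces} is a map
$f:\hat\U\to\bigwedge^2V$ such that
$$f(q)\wedge q=0,\qquad f(\lambda q)=\lambda^{-2}f(q)\quad\hbox{for }\lambda>0.
\eqno(2.1)$$

2.2. {\sl Definition.} A {\sl screen} is a hypersurface $h=1$, where
$h:\hat\U\to\R$ is positive and positively homogeneous of degree one. It is
{\sl flat} if $h$ is linear.

A screen meets each ray of $\U$ once, transversally. We identify it with the
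embedding $q:\U\to V$ which assigns to each ray its point on the screen. Given one
screen $q$, the screens are exactly the maps $\rho q$, where $\rho$ is any positive
function on $\U$.

\medskip
2.3. {\sl The force on a screen.} The first condition in $(2.1)$ says that
$f(q)=q\wedge F$ for some vector $F$, determined up to a multiple of $q$. Exactly
one choice of $F$ is tangent to the screen. This is the force observed on the
screen. By the second condition in $(2.1)$, each tangent vector field $F$ comes
from exactly one $f$.

\medskip
2.4. {\sl Flux and divergence.} The area form of a screen takes the value
$\det(q,v_1,\dots,v_n)$ on tangent vectors $v_1,\dots,v_n$ at $q$. It vanishes
nowhere. Inserting $F$ as the first of these vectors gives the {\sl flux form}.
Read on $\U$, it is the $(n-1)$-form
$$\varphi_q(\xi_1,\dots,\xi_{n-1})
=f(q)\wedge dq(\xi_1)\wedge\cdots\wedge dq(\xi_{n-1}).\eqno(2.2)$$
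As usual, ${\rm div}\,F$ is the quotient of $d\varphi_q$ by the area form. So $f$
is {\sl divergence-free on the screen $q$} when $d\varphi_q=0$.

Contraction with a nowhere vanishing $n$-form is a linear bijection from vector
fields to $(n-1)$-forms. By 2.3, the map $f\mapsto\varphi_q$ is therefore a linear
bijection from the fields of projective forces onto the $(n-1)$-forms on $\U$.

\bigskip
\centerline{\bf 3. The dimension three}
\medskip

3.1. {\sl Lemma.} For any screen $q$ and any positive function $\rho$ on $\U$,
$$\varphi_{\rho q}=\rho^{n-3}\varphi_q.$$

{\sl Proof.} Replace $q$ by $\rho q$ in $(2.2)$. The first factor becomes
$\rho^{-2}f(q)$. Each of the $n-1$ others becomes $\rho\,dq(\xi_i)+d\rho(\xi_i)\,q$,
and the multiples of $q$ drop out because $f(q)\wedge q=0$. \hfill$\square$

\medskip
3.2. {\sl Theorem} (Albouy).

(i) Let $\dim V=4$. The flux form does not depend on the screen, and it identifies
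the fields of projective forces with the $2$-forms on $\U$. If $f$ is
divergence-free on one screen, its $2$-form is closed. If its $2$-form is closed,
$f$ is divergence-free on every screen.

(ii) Let $\dim V\neq4$. If $f$ is divergence-free on every screen, then $f=0$.

\medskip
{\sl Proof.} If $n=3$, the lemma reads $\varphi_{\rho q}=\varphi_q$. With 2.4,
this is (i).

If $n\neq3$, every positive function $u$ is of the form $\rho^{n-3}$. The
hypothesis of (ii) thus says that $u\varphi_q$ is closed for every $u>0$. Taking
$u=1$ gives $d\varphi_q=0$, and then $du\wedge\varphi_q=d(u\varphi_q)=0$ for every
$u$. At a given point $du$ is an arbitrary covector (take $u=e^{\ell(q)}$ with
$\ell\in V^*$). An $(n-1)$-form in dimension $n$ whose product with every covector
vanishes is zero. So $\varphi_q=0$, and $f=0$. \hfill$\square$

\medskip
Since $\U$ carries non-zero closed $2$-forms when $n=3$, non-zero fields which are
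divergence-free on every screen exist if and only if $\dim V=4$.

\medskip
3.3. {\sl Remark on the number of screens.} The same line gives more than (ii).
Let $n\neq3$ and $d\varphi_q=0$. Then
$d\varphi_{\rho q}=(n-3)\rho^{n-4}d\rho\wedge\varphi_q$, and $d\rho\wedge\varphi_q$
is the area form multiplied by the derivative of $\rho$ along $F$. So {\sl $f$
stays divergence-free on $\rho q$ if and only if $\rho$ is constant along the lines
of force.} For a flat screen $\ell=1$ we have $\rho=1/\ell(q)$, and the condition
is $\ell(F)=0$. A field which is divergence-free on $n+1$ flat screens with
linearly independent $\ell$'s is therefore already zero.

\bigskip
\centerline{\bf 4. The motion and the Kepler problem}
\medskip

4.1. {\sl The law of motion.} On a screen $h=1$ the motion is defined by
$q\wedge\ddot q=f(q)$, that is, by $\ddot q=F+\lambda q$. Differentiating $h(q)=1$
twice gives $\lambda=-d^2h(\dot q,\dot q)$. So this is an ordinary second order
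equation on the screen, and it is $(1.1)$ if the screen is flat. The
{\sl impulsion} $\pi=q\wedge\dot q$ determines the velocity, just as $f$ determines
$F$. Hence a ray and an impulsion determine a unique maximal solution. Write the
equation as the system
$$q\wedge dq=\pi\,dt,\qquad d\pi=f(q)\,dt,$$
and replace $(q,dt)$ by $(\rho q,\rho^2dt)$. Both sides of the first equation are
multiplied by $\rho^2$, and the second is unchanged. {\sl The oriented path of
rays, with its impulsions, is the same on all screens. Only the time differs.}

\medskip
4.2. {\sl Central fields.} Fix a non-zero $c\in V$ and a positive semi-definite
quadratic form $\|.\|^2$ whose kernel is the line $[c]$ spanned by $c$. On
$V\setminus[c]$ consider
$$f(q)=\Psi(q)\,q\wedge c,$$
where $\Psi$ is positively homogeneous of degree $-3$ and invariant under the
translations along $c$. The Kepler problem is the case $\Psi(q)=\|q\|^{-3}$: on a
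flat screen through $c$, its force is $F=-\|q-c\|^{-3}(q-c)$. On the cylindrical
screen $\|q\|=1$ we can write down every solution.

\medskip
4.3. {\sl Proposition.} Let $q_0$ be a point of the cylinder, $v$ a tangent vector
at $q_0$, and $\omega=\|v\|$. The motion with these initial data is $q=e+zc$, where
$$e(t)=q_0\cos\omega t+v\,\frac{\sin\omega t}{\omega},\qquad
\ddot z+\omega^2z=\Psi\bigl(e(t)\bigr),\qquad z(0)=\dot z(0)=0.$$
If $\omega=0$, read $e(t)=q_0+tv$.

\medskip
{\sl Proof.} As $v$ is orthogonal to $q_0$, we have $\|q\|=\|e\|=1$. Moreover
$\ddot q+\omega^2q=\Psi(e)c=\Psi(q)c$, so $q\wedge\ddot q=f(q)$. The initial data
are the prescribed ones, and 4.1 gives uniqueness. \hfill$\square$

\medskip
4.4. {\sl The Keplerian cone.} In the Kepler problem $\Psi=1$ on the cylinder. The
constant of areas $c\wedge q_0\wedge v$ vanishes exactly when $\omega=0$. In this
case $v\in[c]$ and $q=q_0+tv+t^2c/2$, a uniformly accelerated motion along a
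generator. If $\omega\neq0$, then $z=\omega^{-2}(1-\cos\omega t)$, and
$$q=\omega^{-2}c+a\cos\omega t+b\sin\omega t,\qquad
a=q_0-\omega^{-2}c,\quad b=v/\omega.$$
The vectors $a$ and $b$ are orthonormal, so $a,b,c$ are independent. The particle
turns uniformly on the section of the cylinder by an affine plane not parallel to
$c$. {\sl Its ray sweeps the quadratic semi-cone formed by the vectors
$\alpha a+\beta b+\gamma c$ with $\alpha^2+\beta^2=\omega^4\gamma^2$ and
$\gamma>0$.} On a flat screen the orbit is thus a conic. This is Proposition 7.3
of [Alb] and its corollary.

\medskip
4.5. {\sl Two remarks on a general $\Psi$.} If $\omega\neq0$, the motion 4.3 turns
uniformly around $[c]$ for all time. A shear $q\mapsto q+\ell(q)c$, with
$\ell(c)=0$, preserves each half-plane bounded by $[c]$. Applied to the initial
data, it changes neither $\omega$ nor $z$, so it commutes with the flow. This
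gives Proposition 6.6 of [Alb].

On the cylinder the force is $\Psi c$. The translations along $c$ preserve $\Psi$,
and they preserve the area form because $c$ is tangent. So the force is
divergence-free there, for any $n$. If $n=3$, Theorem 3.2 carries this to every
screen. In particular Newton's attraction is divergence-free, in flat space and on
the sphere.

\bigskip
\centerline{\bf 5. Bibliographical Notice}
\medskip

{\sl Albouy's proof.} The definitions of \S 2 and Theorem 3.2 are due to Albouy.
Our numbering of [Alb] and our comparison refer to the 2005 preprint. He also
contracts $f$ with the volume form, but he keeps the result as a form on all of
$\hat\U$ and differentiates it there. His argument goes through bundles of
homogeneous forms, Cartan's formula, the Lie derivative along the Euler field, and
an auxiliary proposition on exterior derivatives of homogeneous forms. The number
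$n-3$ arises as an eigenvalue of this Lie derivative, so Lemma 3.1 is a finite
counterpart of his identity $(5.1)$.

What we add is the comparison of two screens {\sl before} differentiating the
flux. The comparison is then pointwise algebra, and none of these tools is needed.
The lemma holds even for a force which is merely continuous. We have not found
this proof in the literature.

\medskip
{\sl Projective differential geometry.} The theorem can also be extracted from the
theory of projectively equivalent connections, which goes back to Weyl and
T.Y.\ Thomas. There the divergence of a weighted vector field is invariant only
for the weight $-n-1$ (see [Fox], and [KhV] for the same exceptional weight in
terms of densities). A projective force has weight $-4$. That route applies to
curved projective structures as well. It requires the bundles of densities, the
transformation law of the connections, and a translation of screens into this
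language.

\medskip
{\sl The motion.} The argument of 4.1 is that of [Alb], \S 4.7; see [Al1] for a
variant. We include it for completeness and claim no improvement. The cylindrical
screen comes from [Alb], \S 7, and the fields of 4.2 are the Jacobi attractors of
[AlS]. The equation for $z$ is the classical equation of Clairaut and Binet. By
checking a ready-made solution we avoid two steps of [Alb]: the preliminary study
of the free motion on the cylinder, and the comparison argument showing that an
orbit turns forever. For the projective symmetries of Keplerian orbits, and for
Lagrange's short proof that they are conics, see [BoJ].

\bigskip
\centerline{\bf 6. References}
\medskip

[Alb] A. Albouy, {\sl Projective dynamics and classical gravitation},
arXiv: math-ph/0501026 (2005); published version: Regular and Chaotic Dynamics 13
(2008) pp.\ 525--542

[Al1] A. Albouy, {\sl On the force fields which are homogeneous of degree $-3$},
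arXiv:1412.4150 (2014)

[AlS] A. Albouy, T. Stuchi, {\sl Generalizing the classical fixed-centres problem
in a non-Hamiltonian way}, J.\ Phys.\ A 37 (2004) pp.\ 9109--9123

[App] P. Appell, {\sl De l'homographie en m\'ecanique}, American Journal of
Mathematics 12 (1890) pp.\ 103--114

[BoJ] G. Bor, C. Jackman, {\sl Revisiting Kepler: new symmetries of an old
problem}, arXiv:2106.02823 (2021)

[Fox] D.J.F. Fox, {\sl Projectively invariant star products}, arXiv:math/0504596
(2005)

[Hal] G.H. Halphen, {\sl Sur les lois de Kepler}, Bulletin de la Soci\'et\'e
Philomatique de Paris 7-1 (1878) p.\ 89

[KhV] H.M. Khudaverdian, Th.Th. Voronov, {\sl Geometric constructions on the
algebra of densities}, arXiv:1310.0784 (2013)

\end{document}
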